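\documentclass[twocolumn,aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\begin{document}

\title{A necessary and sufficient condition for the second law of thermodynamics in nonminimally coupled gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a second law of thermodynamics can hold if the matter Lagrangian is multiplied by a function $f_2$ of the Ricci scalar. It has been found that the matter entropy may decrease in these theories, and a gravitational entropy has been proposed as the remedy. We show that, with the usual Stefan-Boltzmann law on which that result rests, no such remedy exists: no time-reversal invariant function of the state of matter and geometry obeys a second law. For broad classes of models we remove the time-reversal hypothesis by constructing exactly periodic universes in which heat is conducted forever, or is pumped from a cold body to a hot one with no other change. The same obstruction arises for every density of one-particle states that is not proportional to $f_2^3$. In the remaining case, which is the one selected by canonical quantization, an $H$-theorem holds in every spacetime without any gravitational contribution.
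\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intr}

In general relativity (GR) the entropy current of a dilute gas has a nonnegative divergence in any spacetime \cite{Acuna}. The situation is less clear in the presence of a nonminimal coupling (NMC), in which the matter Lagrangian is multiplied by a function $f_2(R)$ of the Ricci scalar \cite{Nojiri,BBHL}, because matter can then exchange energy with the geometry.

In Ref.~\cite{AA} Azevedo and Avelino found that the comoving entropy of blackbody radiation in a homogeneous and isotropic universe scales as $f_2^{-3/4}$, and showed numerically that it can decrease. They concluded that saving the second law would require a gravitational entropy. They later obtained an analogous violation of the $H$-theorem for a collisionless gas \cite{AAH}, whereas Bertolami and Gomes argued that the theorem is preserved \cite{BG,debate}. These works examine one particular candidate for the entropy. They leave open whether some other function of state, possibly involving the geometry, obeys a second law. Generalized second laws for black holes with NMC matter \cite{DJ} address a different question.

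In this paper we show that the answer is decided by the density of one-particle states. If it is independent of $f_2$, as in Refs.~\cite{AA,AAH}, the violation cannot be repaired by a gravitational entropy or by a redefinition of the matter entropy. The same is true of any other density of states, unless it is proportional to $f_2^3$, in which case the second law holds in every spacetime. The proof of necessity uses a cyclic process, in the spirit of the perpetual motion machine devised for Lorentz-violating theories in Ref.~\cite{DS}, but here the cycle is built from exact solutions of the coupled field equations.

In Sec.~\ref{sec:model} we introduce the theory and the density of states. In Sec.~\ref{sec:entropy} we derive a covariant entropy balance and the sufficient condition that follows from it. In Sec.~\ref{sec:grav} we show that no generalized entropy exists when this condition fails. The cosmological solutions required by that argument are constructed and discussed in Sec.~\ref{sec:background}, and Sec.~\ref{sec:conc} contains our conclusions. Throughout, $c=\hbar=k_B=16\pi G=1$ and the signature is $(-,+,+,+)$.

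\section{Nonminimally coupled gravity}
\label{sec:model}

We consider the action
\begin{equation}
\label{eq:action}
I=\int d^4x\sqrt{-g}\left[f_1(R)+f_2(R)\mathcal{L}_m\right],
\end{equation}
where $f_1$ and $f_2>0$ are smooth on an interval of values of $R$. The field equations are \cite{BBHL}
\begin{equation}
\label{eq:field}
FG_{\mu\nu}=\tfrac12 f_2T_{\mu\nu}+(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)F+\tfrac12(f_1-RF)g_{\mu\nu},
\end{equation}
with $F=f_1'+f_2'\mathcal{L}_m$ and a prime standing for $d/dR$. They imply
\begin{equation}
\label{eq:noncons}
\nabla^\mu(f_2T_{\mu\nu})=\mathcal{L}_m\nabla_\nu f_2\,.
\end{equation}
As in Ref.~\cite{AA}, matter consists of particles of fixed mass, so that on shell $\mathcal{L}_m={T^\mu}_\mu$ \cite{Lag}. Fluids with other Lagrangians define different theories \cite{BJA} and will not be considered.

A particle of mass $m$ has the action $-\int f_2m\,d\tau$. Its linear momentum is $q_\mu=mu_\mu$, while its canonical momentum is $P_\mu=f_2q_\mu$. Its motion is generated by
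\begin{equation}
\label{eq:ham}
\mathcal{H}=\tfrac12\left(g^{\mu\nu}P_\mu P_\nu+f_2^2m^2\right)
\end{equation}
on the shell $\mathcal{H}=0$, and the same description applies for $m=0$.

To do thermodynamics one must also say how states are counted. Let the number of one-particle states per polarization in $d^3x\,d^3q$ be $w\,d^3x\,d^3q/(2\pi)^3$, where $w(R)>0$ is smooth. Blackbody radiation at temperature $T$ then has the energy density
\begin{equation}
\label{eq:SB}
\rho_\gamma=b\,w\,T^4,\qquad b=\pi^2/15\,.
\end{equation}
References \cite{AA,AAH} take $w=1$. We leave $w$ arbitrary and define
\begin{equation}
\label{eq:z}
z=w/f_2^3\,,
\end{equation}
which is the number of states per cell $(2\pi)^3$ of the canonical phase space.

We shall need the Friedmann-Lema\^itre-Robertson-Walker (FLRW) solutions with scale factor $a$, Hubble parameter $H=\dot a/a$ and curvature $k$. They contain dust, with $\rho_{\rm d}=M/a^3$, and any isotropic mixture of massless particles, with total density $\rho_{\rm r}$. In this case $\mathcal{L}_m=-\rho_{\rm d}$, and Eq.~\eqref{eq:noncons} gives
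\begin{equation}
\label{eq:C}
f_2a^4\rho_{\rm r}=C
\end{equation}
for a constant $C$. Equation~\eqref{eq:field} is equivalent to its $tt$ component and its trace,
\begin{gather}
\frac{C}{a^4}=6F\Big(H^2+\frac{k}{a^2}\Big)+6H\dot F+f_1-RF-f_2\rho_{\rm d}\,,\label{eq:fried}\\
3(\ddot F+3H\dot F)=RF-2f_1+\tfrac12f_2\rho_{\rm d}\,,\label{eq:trace}
\end{gather}
where $F=f_1'-f_2'\rho_{\rm d}$ and $R=6(\dot H+2H^2+k/a^2)$. We call a solution with $C>0$ a \emph{background}.

Two properties of these equations will be essential. They are invariant under $t\to-t$, and they involve the massless particles only through $C$. Energy can therefore be redistributed among the massless components, however irreversibly, with no effect at all on the geometry.

\section{The second law of thermodynamics}
\label{sec:entropy}

Consider a dilute mixture in an arbitrary spacetime. Species $i$ has mass $m_i$, $g_i$ polarizations and statistics $\epsilon_i=+1$, $-1$ or $0$ (Bose, Fermi or classical). We describe it by its distribution $\mathcal{N}_i(x,P)$ in canonical phase space, as is done for particles of variable mass in Refs.~\cite{Catena,Casado}. The particle current is $N_i^\mu=\int\mathcal{N}_iP^\mu d\Pi_i$, where $d\Pi_i=g_id^3P/[(2\pi)^3P^0]$ in an orthonormal frame. The Boltzmann equation reads
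\begin{equation}
\label{eq:boltz}
\{\mathcal{N}_i,\mathcal{H}_i\}\equiv P^\mu\partial_\mu\mathcal{N}_i-\partial_\mu\mathcal{H}_i\frac{\partial\mathcal{N}_i}{\partial P_\mu}=\mathcal{C}_i\,.
\end{equation}
As usual, the distributions are assumed regular enough for the integrals below to converge and for boundary terms in momentum space to vanish.

On the future mass shell $\sqrt{-g}\,d\Pi$ is a constant multiple of $\delta(\mathcal{H})\,dP_0\cdots dP_3$. For any function $\phi(x,P)$,
\begin{equation}
\partial_\mu\big[\phi\,\delta(\mathcal{H})P^\mu\big]-\frac{\partial}{\partial P_\mu}\big[\phi\,\delta(\mathcal{H})\partial_\mu\mathcal{H}\big]=\delta(\mathcal{H})\{\phi,\mathcal{H}\},
\end{equation}
since $P^\mu=\partial\mathcal{H}/\partial P_\mu$. Integration over the momenta gives
\begin{equation}
\label{eq:div}
\nabla_\mu\int\phi\,P^\mu d\Pi=\int\{\phi,\mathcal{H}\}\,d\Pi\,.
\end{equation}

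The occupation number of a state is $\nu=\mathcal{N}/z$. Define
\begin{equation}
y=\ln\frac{1+\epsilon\nu}{\nu}\,,\qquad \psi=\frac{\ln(1+\epsilon\nu)}{\epsilon}\,,
\end{equation}
with $\psi=\nu$ for $\epsilon=0$. The entropy per state is $s(\nu)=\nu y+\psi$, and it satisfies $ds/d\nu=y$. The entropy current is
\begin{equation}
\label{eq:current}
S^\mu=\sum_i\int z\,s(\nu_i)P^\mu d\Pi_i\,.
\end{equation}

We allow arbitrary local reactions $\alpha\to\beta$, elastic or not, where $\alpha$ and $\beta$ are finite sets of particles with given species and momenta. The rates $W_{\alpha\beta}=W_{\beta\alpha}\geq0$ conserve four-momentum and may depend on $f_2$ in any way. The collision term is defined by requiring, for all test functions $\phi_i$,
\begin{equation}
\label{eq:coll}
\sum_i\int\phi_i\,\mathcal{C}_i\,d\Pi_i=\int d\alpha\,d\beta\,W_{\alpha\beta}K_{\alpha\beta}\,e^{-y_\alpha}(\phi_\beta-\phi_\alpha).
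\end{equation}
Here $\phi_\alpha$ and $y_\alpha$ are sums over the particles in $\alpha$, and $K_{\alpha\beta}$ is the product of $1+\epsilon\nu$ over both sets. Thus $K_{\alpha\beta}e^{-y_\alpha}=\prod_\alpha\nu\prod_\beta(1+\epsilon\nu)$ is the usual statistical factor. Setting $\phi=y$ and symmetrizing in $\alpha$ and $\beta$, the left-hand side becomes
\begin{equation}
\label{eq:sigma}
\sigma=\tfrac12\int d\alpha\,d\beta\,W_{\alpha\beta}K_{\alpha\beta}(e^{-y_\alpha}-e^{-y_\beta})(y_\beta-y_\alpha).
\end{equation}
It is nonnegative, and vanishes only if every reaction is in equilibrium.

Since $z$ does not depend on $P_\mu$, the chain rule gives $\{z\,s(\mathcal{N}/z),\mathcal{H}\}=y\,\mathcal{C}+\psi P^\mu\partial_\mu z$. Equation~\eqref{eq:div} then yields the entropy balance
\begin{equation}
\label{eq:balance}
\nabla_\mu S^\mu=\sigma+\Psi^\mu\partial_\mu\ln z\,,
\end{equation}
where $\Psi^\mu=\sum_i\int z\,\psi_iP^\mu d\Pi_i$. Hence, \emph{if $w\propto f_2^3$ then $\nabla_\mu S^\mu=\sigma\geq0$ in every spacetime, for all masses, statistics and reactions.} Nothing has been assumed about the metric, so this includes the backreaction of the gas.

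Equation~\eqref{eq:balance} also contains the known violations, for which $w=1$ and $\ln z=-3\ln f_2$. In local equilibrium $\sigma=0$ and $\Psi^\mu=p\,u^\mu/T$, where $p$ is the pressure and $u^\mu$ the fluid velocity. In an FLRW universe this gives $T\dot S=-3pa^3\dot f_2/f_2$, the result of Ref.~\cite{AA}. For a classical gas $\Psi^\mu=N^\mu$, and without collisions $\dot S=-3N\dot f_2/f_2$, the result of Ref.~\cite{AAH}. The $H$-theorem advocated in Ref.~\cite{BG} holds once states are counted with $d^3P$ in place of $d^3q$.

Taken separately, neither violation excludes a generalized second law. In the first case $f_2^{3/4}S$ is conserved, and in the second $S+3N\ln f_2$ is conserved. We now show that no redefinition works once irreversible processes are included.

\section{Gravitational entropy}
\label{sec:grav}

Let the massless matter on a background consist of blackbody radiation and two classical gases, $j=1,2$. Each gas has a conserved number $N_j$ of particles per unit comoving volume, so that $p_j=\rho_j/3=N_jT_j/a^3$ whatever the value of $w$. Heat flows from the radiation to gas $j$ at the rate $\kappa_j(T_\gamma-T_j)$ per unit proper volume. The conductances $\kappa_j(t)\geq0$ describe thermal contacts that may be made or broken.

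For each component define $E=f_2a^4\rho$ and $\theta=f_2aT$. Then
\begin{equation}
\label{eq:eos}
E_j=3N_j\theta_j\,,\qquad E_\gamma=b\,z\,\theta_\gamma^4=C-E_1-E_2\,,
\end{equation}
and the energy equations are
\begin{equation}
\label{eq:heat}
\dot E_j=a^3\kappa_j(\theta_\gamma-\theta_j)\,.
\end{equation}
A background together with a solution of Eq.~\eqref{eq:heat} solves the full coupled system exactly.

The state of the system is $(\mathcal{G},E_1,E_2)$, where $\mathcal{G}$ denotes a background with a marked instant, up to time translations. A generalized entropy $\Sigma$ is any real function of the state. It may depend on all the derivatives of the metric, and it need not be local, continuous or additive. We say that $\Sigma$ \emph{obeys a second law} if it never decreases along a solution, and increases whenever heat is conducted across a nonzero temperature difference.

If $z$ is constant, the matter entropy
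\begin{equation}
S=\tfrac43(bz)^{1/4}E_\gamma^{3/4}+3\sum_jN_j\ln E_j+{\rm const}
\end{equation}
is such a function, because Eq.~\eqref{eq:heat} gives
\begin{equation}
\label{eq:Sdot}
\dot S=\sum_ja^3\kappa_j\frac{(\theta_\gamma-\theta_j)^2}{\theta_\gamma\theta_j}\,.
\end{equation}

Suppose instead that $z$ is not constant on an interval $[t_0,t_1]$ of some background. Assume that one of the following holds:
\begin{itemize}
\item[(A)] the background is periodic, with period $t_1-t_0$;
\item[(B)] $\Sigma$ is invariant under the time reversal of $\mathcal{G}$.
\end{itemize}
Property (B) is shared by the matter entropy, by any function of the curvature invariants, and by the apparent-horizon entropy, which is proportional to $F/(H^2+k/a^2)$. Some hypothesis of this kind is needed, since in a universe with a beginning the age is an increasing function of state.

In case (A) we call one period a \emph{loop}. In case (B) a loop is the segment $[t_0,t_1]$ followed by its mirror image $a(2t_1-t)$, which is also a background. The mirror segment starts at the time reverse of $\mathcal{G}(t_1)$ and ends at the time reverse of $\mathcal{G}_0=\mathcal{G}(t_0)$, so $\Sigma$ is unchanged at both junctions. Only the geometry is reflected: Eq.~\eqref{eq:heat} is always solved forward in time, with $\kappa_j\geq0$. In both cases $a$ and $z$ are continuous and periodic under repetition of the loop. If $\Sigma$ never decreases and a loop takes $\mathbf{E}=(E_1,E_2)$ to $\tilde{\mathbf{E}}$, then
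\begin{equation}
\label{eq:loop}
\Sigma(\mathcal{G}_0,\tilde{\mathbf{E}})\geq\Sigma(\mathcal{G}_0,\mathbf{E})\,.
\end{equation}

Let $z_-<z_+$ be the extreme values of $z$ on the loop, and define $x_j=\theta_j(b/E_\gamma)^{1/4}$. Then
\begin{equation}
\label{eq:sign}
\theta_\gamma-\theta_j=(E_\gamma/b)^{1/4}\left(z^{-1/4}-x_j\right).
\end{equation}
The map $\mathbf{E}\mapsto(x_1,x_2)$ is a homeomorphism from the triangle $E_1,E_2,E_\gamma>0$ onto the positive quadrant. Indeed, for given $x_j$ the energy $E_\gamma$ is the unique positive root of
\begin{equation}
E_\gamma+3(N_1x_1+N_2x_2)(E_\gamma/b)^{1/4}=C\,.
\end{equation}
The set $\mathcal{O}$ of values of $\mathbf{E}$ for which
\begin{equation}
\label{eq:O}
z_+^{-1/4}<x_j<z_-^{-1/4}\,,\qquad j=1,2,
\end{equation}
is therefore nonempty, open and connected.

Take any closed rectangle contained in $\mathcal{O}$, with sides parallel to the $E_j$ axes. By Eq.~\eqref{eq:sign} and compactness, there is a time window, with $z$ close to $z_-$, during which $\theta_\gamma>\theta_j$ for both gases on the whole rectangle. There is another, with $z$ close to $z_+$, during which $\theta_\gamma<\theta_j$. Given two points $\mathbf{E}$ and $\tilde{\mathbf{E}}$ of the rectangle, choose smooth monotonic functions $E_j(t)$ joining them. Let $E_j$ vary only inside the first window if it has to increase, and only inside the second if it has to decrease. The path stays in the rectangle, and it solves Eq.~\eqref{eq:heat} with
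\begin{equation}
\kappa_j=\frac{\dot E_j}{a^3(\theta_\gamma-\theta_j)}\geq0
\end{equation}
inside the relevant window and $\kappa_j=0$ outside it.

One loop can thus take any point of the rectangle to any other. Applying Eq.~\eqref{eq:loop} in both directions shows that $\Sigma(\mathcal{G}_0,\cdot)$ is constant on the rectangle, and hence on the connected set $\mathcal{O}$. Heat is conducted during these loops, so we arrive at the following result. \emph{If $z$ varies along a background and (A) or (B) holds, every nondecreasing function of state takes a single value on $\mathcal{O}$ at $\mathcal{G}_0$, and no function of state obeys a second law.}

The failure has a direct operational meaning. The set $\mathcal{O}$ contains states with any temperature ratio $T_2/T_1=x_2/x_1$ in the range
\begin{equation}
\label{eq:ratio}
1<\frac{T_2}{T_1}<\left(\frac{z_+}{z_-}\right)^{1/4},
\end{equation}
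where the upper limit is $(f_2^{\max}/f_2^{\min})^{3/4}$ for $w=1$. Starting from one of them, choose $\tilde{\mathbf{E}}=(E_1-\delta,E_2+\delta)$ with $\delta>0$ small. In case (A) the metric, the dust and the radiation all return exactly to their initial state. The sole effect of the cycle is to transfer heat from the colder gas to the hotter one, which is what Clausius' form of the second law forbids.

The contradiction does not depend on switching the contacts. Keep a single gas, with constant $\kappa>0$, so that
\begin{equation}
\label{eq:single}
\dot E=a^3\kappa\left[\left(\frac{C-E}{bz}\right)^{1/4}-\frac{E}{3N}\right].
\end{equation}
The bracket is strictly decreasing in $E$. It has a single zero $E_*(z)\in(0,C)$, which is strictly decreasing in $z$. A loop therefore maps the interval $[E_*(z_+),E_*(z_-)]$ continuously into itself, and has a fixed point. The heat flux along the corresponding periodic solution cannot vanish identically, for then $E=E_*(z)$, and with it $z$, would be constant. A second law would require $\Sigma$ to increase over a loop that restores the state, which is impossible. Moreover, the derivative of the bracket with respect to $E$ is less than $-1/(3N)$, so every solution of Eq.~\eqref{eq:single} converges to the periodic one.

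The gas can be dispensed with as well, leaving only the dust and radiation of Ref.~\cite{AA}. Let the photon distribution relax at a constant rate $\Gamma>0$. At fixed comoving momentum $\omega=a|\vec P|$,
\begin{equation}
\label{eq:relax}
\partial_t\mathcal{N}=\Gamma(\mathcal{N}_{\rm eq}-\mathcal{N})\,,\qquad\mathcal{N}_{\rm eq}=\frac{z}{e^{\omega/\theta}-1}\,,
\end{equation}
with $bz\theta^4=C$. The periodic solution
\begin{equation}
\mathcal{N}(\omega,t)=\int_0^\infty\Gamma e^{-\Gamma\xi}\,\mathcal{N}_{\rm eq}(\omega,t-\xi)\,d\xi
\end{equation}
has comoving energy $\pi^{-2}\int\omega^3\mathcal{N}d\omega=C$, so it sources the same background. If it coincided with $\mathcal{N}_{\rm eq}$ at all times, both would be constant, whereas the number of photons in $\mathcal{N}_{\rm eq}$ varies as $z^{1/4}$. The spectrum therefore relaxes in every loop and yet returns to its initial form. No function of the geometry and the spectrum can increase under this relaxation, given (A) or (B).

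\section{Cosmological Solutions and Discussion}
\label{sec:background}

It remains to show that the required backgrounds exist. In conformal time $\eta$, consider the Lagrangian
\begin{equation}
\label{eq:L}
L(a,v)=a^4f_1(R)-Maf_2(R)\,,\quad R=\frac{6(v+ka)}{a^3}\,,
\end{equation}
where $v=a_{\eta\eta}$ and subscripts denote derivatives. One finds
\begin{gather}
L_v=6aF\,,\qquad L_{vv}=36D/a^2\,,\\
L_a=4a^3f_1-Mf_2+6kaF-3a^3RF\,,
\end{gather}
with $D=f_1''-f_2''\rho_{\rm d}$. Since
\begin{equation}
6(aF)_{\eta\eta}+6kaF=a^3\big[RF+6(\ddot F+3H\dot F)\big],
\end{equation}
the Euler-Lagrange equation $(L_v)_{\eta\eta}+L_a=0$ is Eq.~\eqref{eq:trace}. Its conserved energy $vL_v-a_\eta(L_v)_\eta-L$ equals $-C$, with $C$ given by Eq.~\eqref{eq:fried}. Every solution of Eq.~\eqref{eq:trace} with negative energy is thus a background. Where $D\neq0$, Ostrogradsky's construction makes this a smooth Hamiltonian system with two degrees of freedom, and $a$, $H$, $R$ and $\dot R$ may be chosen freely as initial data.

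Call a theory \emph{nondegenerate} if $f_1''$ and $f_2''$ do not both vanish on any interval. If $z$ is not constant in such a theory, there is a value of $R$ at which $z'\neq0$ and $(f_1'',f_2'')\neq(0,0)$. Start from this value, with $H>0$ and with $\rho_{\rm d}>0$ such that $D\neq0$. Because $\dot F=D\dot R+3Hf_2'\rho_{\rm d}$, Eq.~\eqref{eq:fried} gives $C>0$ when $D\dot R$ is large and positive. The resulting background has $\dot z\neq0$, and case (B) applies to it. Together with Eqs.~\eqref{eq:balance} and \eqref{eq:Sdot}, this proves our criterion: \emph{in a nondegenerate theory, a time-reversal invariant function of state obeying a second law exists if and only if $w\propto f_2^3$.}

For $w=1$ this excludes a generalized entropy in every nondegenerate theory with nonconstant $f_2$. The degenerate model $f_1=R-2\Lambda$, $f_2=1+\lambda R$, with $\lambda\neq0$ and $1+4\lambda\Lambda>0$, is no exception. For $k=0$, Eq.~\eqref{eq:trace} reduces to
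\begin{equation}
(1+2\lambda\rho_{\rm d})R=4\Lambda+\tfrac12\rho_{\rm d}+18\lambda\rho_{\rm d}H^2.
\end{equation}
To leading order in $\rho_{\rm d}$ this gives $C=a^4(6H^2-2\Lambda)$ and $\dot R=\rho_{\rm d}H(48\lambda\Lambda-\tfrac32-126\lambda H^2)$. Taking $H$ large and then $\rho_{\rm d}>0$ small, we again obtain a background on which $z$ varies.

We now construct periodic backgrounds, for which no assumption on $\Sigma$ is needed. Oscillations about the Einstein static universe have been studied for minimally coupled $f(R)$ gravity \cite{BHL,Miritzis}, but here we need exact periodic orbits in the NMC theory. We consider two classes of models:
\begin{itemize}
\item[(i)] $f_2$ is arbitrary and $f_1$ has a stable de Sitter vacuum \cite{FaraonidS}, in the sense that $Rf_1'=2f_1$ and $0<Rf_1''<f_1'$ at some $R=R_*>0$;
\item[(ii)] $f_1=R-2\Lambda$ with $\Lambda>0$, and $f_2''<0$ at $R_*=4\Lambda$.
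\end{itemize}
Class (ii) contains the coupling $f_2=\alpha R^\beta$ used in Ref.~\cite{AA}, for all $\alpha>0$ and $0<\beta<1$, once a positive cosmological constant of any size is added.

Set $k=1$ and $U(a)=L(a,0)$. Static solutions are the critical points $a_s$ of $U$, and they have $C=U(a_s)$. For $M=0$ one has $U=36f_1(R)/R^2$ with $R=6/a^2$. In both classes $dU/dR$ vanishes at $R_*$, where
\begin{equation}
U=\frac{18f_1'}{R}>0\,,\qquad\frac{d^2U}{dR^2}=\frac{36(Rf_1''-f_1')}{R^3}<0\,.
\end{equation}
By the implicit function theorem this positive nondegenerate maximum persists for small $M>0$. The corresponding static universe has $C>0$, $F>0$ and $L_{aa}<0$. It also has $D>0$, because $f_1''>0$ in class (i) and $-f_2''\rho_{\rm d}>0$ in class (ii).

Perturbations $\delta a\propto e^{\mu\eta}$ of this solution satisfy
\begin{equation}
L_{vv}\,\mu^4+2L_{av}\,\mu^2+L_{aa}=0\,.
\end{equation}
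The product of the two roots for $\mu^2$ is $L_{aa}/L_{vv}<0$. There is therefore one nonzero imaginary pair of exponents and one nonzero real pair. By Lyapunov's center theorem \cite{MHO}, a one-parameter family of nonconstant periodic orbits emanates from any equilibrium of a smooth Hamiltonian system with this spectrum. The orbits close to the equilibrium retain $C>0$, $F>0$ and $D>0$. They are periodic in $t$ as well as in $\eta$.

The Ricci scalar is not constant on these orbits. Indeed, Eq.~\eqref{eq:L} gives $R\leq6/a_{\max}^2$ at a maximum of $a$, and $R\geq6/a_{\min}^2$ at a minimum. Hence $z$ varies along them if $z'(R_*)\neq0$, or if $z$ is analytic and not constant. Case (A) then applies: \emph{in the models (i) and (ii), for any such $z$, no function of state whatsoever obeys a second law, and Clausius' statement is violated by exact solutions of the field equations.} For $w=1$ it is enough that $f_2'(R_*)\neq0$.

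The condition $D=f_1''+f_2''\mathcal{L}_m>0$ is the criterion for the absence of the Dolgov-Kawasaki instability \cite{Faraoni}, so the violation is not caused by that instability. The periodic backgrounds do inherit the growing mode of the Einstein static universe. This does not affect the argument, since a second law must hold on every solution, and case (B) makes no use of these backgrounds.

Finally, we ask which $w$ follows from the action \eqref{eq:action}. Canonical quantization assigns one state to each cell $(2\pi)^3$ of $d^3x\,d^3P$, which gives $z=1$. The same result can be obtained directly for the Maxwell field when $f_2$ varies slowly. A transverse mode of comoving wave number $\omega$ has the Lagrangian $f_2(A_\eta^2-\omega^2A^2)/2$. Its Hamiltonian is its contribution to $E_\gamma$, and has level spacing $\omega$ for every value of $f_2$. A photon thus carries momentum $|\vec q|=\omega/(af_2)$, and the $d^3\omega/(2\pi)^3$ modes per polarization and unit comoving volume correspond to $w=f_2^3$. It follows that
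\begin{equation}
\label{eq:canon}
\rho_\gamma=\frac{\pi^2}{15}f_2^3T^4\,,\qquad T\propto\frac{1}{af_2}\,,\qquad S={\rm const}
\end{equation}
for free radiation. The scaling $\rho_\gamma\propto a^{-4}f_2^{-1}$ of Ref.~\cite{AA} is unchanged, but its relation to the temperature is not.

Equation~\eqref{eq:canon} amounts to replacing $\hbar$ by $\hbar/f_2$. An effective Planck constant of this kind was identified by Minazzoli in a particular NMC theory \cite{Minazzoli}, and the preservation of the Planck spectrum under a multiplicative coupling is known in varying-$\alpha$ models \cite{BM}. What our criterion adds is that this counting of states is, up to a constant factor, the only one compatible with a second law.

\section{Conclusions}
\label{sec:conc}

We have obtained a necessary and sufficient condition for the second law of thermodynamics in nondegenerate NMC gravity: the density of one-particle states must be proportional to $f_2^3$. Sufficiency holds for dilute gases in any spacetime. Necessity holds among all time-reversal invariant functions of state, and among all functions of state in the models for which we constructed periodic solutions. We have worked with particles of fixed mass in the semiclassical regime, and have described irreversibility by collisions, heat conduction or a relaxation time.

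With the standard Stefan-Boltzmann law, the violation found in Ref.~\cite{AA} is therefore much stronger than a decrease of the matter entropy. It allows a perpetual motion machine of the second kind, and the gravitational entropy proposed there as a remedy does not exist. The violation is, however, a consequence of that law and not of the action alone. When states are counted canonically the matter entropy satisfies the second law by itself, so in neither case is the second law rescued by a gravitational contribution.

\begin{thebibliography}{99}

\bibitem{Acuna} R.~O. Acu\~na-C\'ardenas, C. Gabarrete, and O. Sarbach, arXiv:2106.09235.

\bibitem{Nojiri} S. Nojiri and S.~D. Odintsov, Phys. Lett. B \textbf{599}, 137 (2004).

\bibitem{BBHL} O. Bertolami, C.~G. B\"ohmer, T. Harko, and F.~S.~N. Lobo, Phys. Rev. D \textbf{75}, 104016 (2007).

\bibitem{AA} R.~P.~L. Azevedo and P.~P. Avelino, EPL \textbf{132}, 30005 (2020), arXiv:1908.02629.

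\bibitem{AAH} P.~P. Avelino and R.~P.~L. Azevedo, Phys. Lett. B \textbf{808}, 135641 (2020), arXiv:2003.10154.

\bibitem{BG} O. Bertolami and C. Gomes, arXiv:2002.08184.

\bibitem{debate} O. Bertolami and C. Gomes, arXiv:2005.03968; P.~P. Avelino, arXiv:2005.13464.

\bibitem{DJ} P. Dhivakar and K. Jalan, arXiv:2309.12782.

\bibitem{DS} S.~L. Dubovsky and S.~M. Sibiryakov, Phys. Lett. B \textbf{638}, 509 (2006).

\bibitem{Lag} P.~P. Avelino and R.~P.~L. Azevedo, Phys. Rev. D \textbf{97}, 064018 (2018); P.~P. Avelino and L. Sousa, Phys. Rev. D \textbf{97}, 064019 (2018).

\bibitem{BJA} C.~G. B\"ohmer, E. Jensko, and E. Al-Nasrallah, arXiv:2605.16220.

\bibitem{Catena} R. Catena, M. Pietroni, and L. Scarabello, arXiv:astro-ph/0604492.

\bibitem{Casado} A. Casado-Turri\'on, P.~B. Ferraz, M. Kar\v{c}iauskas, and J.~J. Terente D\'iaz, arXiv:2611.26585.

\bibitem{BHL} C.~G. B\"ohmer, L. Hollenstein, and F.~S.~N. Lobo, arXiv:0706.1663.

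\bibitem{Miritzis} J. Miritzis, arXiv:1001.2385.

\bibitem{FaraonidS} V. Faraoni, Phys. Rev. D \textbf{72}, 061501 (2005).

\bibitem{MHO} K.~R. Meyer, G.~R. Hall, and D. Offin, \emph{Introduction to Hamiltonian Dynamical Systems and the $N$-Body Problem}, 2nd ed. (Springer, New York, 2009), Chap.~9.

\bibitem{Faraoni} V. Faraoni, Phys. Rev. D \textbf{76}, 127501 (2007); O. Bertolami and M.~C. Sequeira, Phys. Rev. D \textbf{79}, 104010 (2009).

\bibitem{Minazzoli} O. Minazzoli, arXiv:2206.03824.

\bibitem{BM} J.~D. Barrow and J. Magueijo, arXiv:1406.1053.

\end{thebibliography}

\end{document}
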